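\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Or}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the convergence of discrete conformal maps on triangular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A discrete conformal map changes the edge lengths of a triangle mesh by factors attached to the vertices. Let $f$ be a smooth conformal map and prescribe the scale factors $\log|f'|$ on the boundary of a piece of an acute triangular lattice of mesh size $\eps$. A theorem of B\"ucking states that this problem has a unique solution for small $\eps$, that the scale factors approximate $\log|f'|$ to order $\eps^2$, and that the maps approximate $f$ in $C^1$ to order $\eps$. We give a short self-contained proof. A first order identity for a single triangle replaces the fourth order expansions found by computer algebra, and no variational principle is needed. All constants are independent of the shape of the piece.
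\end{abstract}

\section{Introduction}

Near a point $z$, a conformal map $f$ stretches all lengths by the same factor $|f'(z)|$. On a triangle mesh one can imitate this by assigning a factor to each vertex and stretching each edge by the geometric mean of the factors at its ends. This notion of discrete conformality was developed by Luo~\cite{Luo} and by Bobenko, Pinkall and Springborn~\cite{BPS}. B\"ucking~\cite{Bu16} showed that it approximates the smooth notion on acute lattices. The purpose of this article is to prove that theorem in a simpler way.

\subsection{The convergence theorem on triangular lattices}

A \emph{triangular lattice} $T$ is the edge-to-edge tiling of $\C$ by translates of a triangle and of its point reflection. We take $0$ to be a vertex and write $\eps T$ for the tiling scaled by $\eps>0$.

\begin{definition}
Let $S$ be a subcomplex of a triangular lattice. A continuous map $F$ from the support of $S$ to $\C$ is a \emph{discrete conformal PL-map} if it is affine and orientation preserving on each triangle, is a local homeomorphism at interior points, and satisfies
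\begin{equation}\label{eqdef}
 |F(v)-F(w)|=|v-w|\,\mathrm e^{(u(v)+u(w))/2}
\end{equation}
on all edges $[v,w]$ for some real function $u$ on the vertices. The values of $u$ are the \emph{associated scale factors}.
\end{definition}

\begin{theorem}[B\"ucking~\cite{Bu16}]\label{thmmain}
Let $f:D\to\C$ be holomorphic with nowhere vanishing derivative. Let $K\subset D$ be compact and equal to the closure of its interior, which is simply connected and contains $0$. Suppose that all angles of the lattice $T$ are strictly acute. For $\eps>0$ let $T^\eps_K$ be any subcomplex of $\eps T$ whose support is a closed topological disc in $K$ with $0$ as an interior vertex, and let $e_0=[0,v_0]$ be an edge of $T^\eps_K$.

There is $\eps_0=\eps_0(K,f,T)>0$ such that for $\eps<\eps_0$ exactly one discrete conformal PL-map $f^\eps$ on $T^\eps_K$ has the following properties:
\begin{itemize}
\item its scale factors $u^\eps$ equal $\log|f'|$ at all boundary vertices;
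\item $f^\eps(0)=f(0)$ and $\arg(f^\eps(v_0)-f^\eps(0))=\arg v_0+\arg f'(v_0/2) \pmod{2\pi}$.
\end{itemize}
Moreover, with a constant $C=C(K,f,T)$,
\begin{enumerate}[(i)]
\item $\bigl|u^\eps(v)-\log|f'(v)|\bigr|\le C\eps^2$ at every vertex $v$;
\item $|f^\eps(x)-f(x)|\le C\eps$ at every point $x$ of the support;
\item $|\partial_zf^\eps(x)-f'(x)|\le C\eps$ and $|\partial_{\bar z}f^\eps(x)|\le C\eps$ at every interior point $x$ of a triangle.
\end{enumerate}
\end{theorem}

From~\cite{Bu16} we keep the idea of enclosing $u^\eps$ between two quadratic perturbations of $\log|f'|$, and the observation that angle sums are even in $\eps$. In that paper the sum of the six angles at a vertex is expanded to fourth order by computer algebra. Further expansions treat the two barriers and the vertices next to the boundary. Existence and uniqueness then rest on the variational principle of~\cite{BPS}. Three observations make these steps unnecessary.
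\begin{itemize}
\item It suffices to compute one first derivative of one angle. The second order terms cancel because the angles of a triangle add up to $\pi$, and the third order terms cancel by parity.
\item A barrier is touched at each point by a harmonic function, namely $\log|f'|$ plus an affine function. So the barriers need no expansion of their own, and the boundary needs no separate case. Perron's method then gives the solution.
\item The law of sines gives one inequality which proves uniqueness and also bounds the sum of all angle errors. The latter yields (ii) and (iii) for discs of any shape; see Remark~\ref{remstrip}.
\end{itemize}
This inequality is proved in Section~\ref{secBasic} and the expansion in Section~\ref{secTaylor}. Section~\ref{secProof} contains the proof of Theorem~\ref{thmmain}.

\subsection{Related results on discrete conformal maps}

Circle packings converge to the Riemann map by a theorem of Rodin and Sullivan~\cite{RS}. Schramm~\cite{Sch} approximated conformal maps by circle patterns through a boundary value problem, which is one of the models for~\cite{Bu16}.

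For the maps considered here, B\"ucking~\cite{Bu18} deduced $C^\infty$-convergence in the interior, taking Theorem~\ref{thmmain} as an input. Convergence of discrete uniformization on more general meshes is proved in~\cite{GLW,WZ,LWZ}. For instance, Wu and Zhu~\cite{WZ} obtain an error of order $\eps$ for the scale factors on closed surfaces from an elliptic estimate on graphs. Convergence to the Riemann map is treated in~\cite{LSW,LL}. These results concern other problems, and we know of no proof of Theorem~\ref{thmmain} besides that of~\cite{Bu16}.

Several of our tools are known, although we prove all that we use. Formula~\eqref{eqcot} can be found in~\cite{Luo,BPS}. Uniqueness is due to~\cite{BPS}, and the quadratic form in Lemma~\ref{lemenergy} is the one behind the concavity of Rivin's volume functional~\cite{Riv}. Hua and Zhou~\cite{HZ} use the same pairing of angles with logarithmic lengths in a rigidity proof. Lemma~\ref{lemtri} is related to the cubic length estimate of~\cite{GLW}, and angle errors with sum zero are written as differences in~\cite{WZ} much as in Corollary~\ref{corflat}(ii).

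\section{Scale factors and angles}\label{secBasic}

We write $U=\log|f'|$. From now on $\eps$ is small, and both this smallness and the constants in $\Or(\cdot)$ depend only on $K$, $f$ and $T$. By comparing areas, $T^\eps_K$ has $\Or(\eps^{-2})$ triangles and vertices. Since it is a disc, any two of its triangles are joined by a chain of distinct triangles in which consecutive ones share an edge.

Fix a triangle of $T$ with vertices $p_1=0,p_2,p_3$ in counterclockwise order and angles $\alpha_1,\alpha_2,\alpha_3$. Every triangle $\Delta$ of $\eps T$ has counterclockwise vertices
\begin{equation}\label{eqtri}
 v_j=z+tp_j\qquad(j=1,2,3)
\end{equation}
for a unique $z$ and $t=\pm\eps$. Let $e_j$ be the side opposite to $v_j$, and let $m(e)$ denote the midpoint of an edge $e$. The index of an edge is determined by its direction, so it is the same in both adjacent triangles. The letters $(j,k,l)$ always denote a cyclic permutation of $(1,2,3)$. Thus the corner at $v_j$ opens counterclockwise from $e_l$ to $e_k$.

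A real function $u$ on the vertices is \emph{admissible} if the lengths on the right of~\eqref{eqdef} satisfy the strict triangle inequalities in each triangle. We then write $\theta_j(u)=\theta_j^\Delta(u)$ for the new angle of $\Delta$ at $v_j$, and $\Theta_v(u)$ for the sum of the new angles at a vertex $v$. The new sides of $\Delta$ are proportional to
\begin{equation}\label{eqsides}
 \ell_j=\mathrm e^{-u(v_j)/2}\sin\alpha_j .
\end{equation}
Hence the angles are smooth functions of the differences of $u$. Differentiating the law of cosines gives $\ell_k\,\partial\theta_j/\partial\ell_k=-\cot\theta_l$, and likewise with $k$ and $l$ exchanged. Therefore
\begin{equation}\label{eqcot}
 \frac{\partial\theta_j}{\partial u(v_k)}=\frac12\cot\theta_l,\qquad
 \frac{\partial\theta_j}{\partial u(v_l)}=\frac12\cot\theta_k .
\end{equation}

\begin{proposition}\label{propflat}
A function $u$ gives the scale factors of a discrete conformal PL-map on $T^\eps_K$ if and only if it is admissible and $\Theta_v(u)=2\pi$ at all interior vertices. The map is determined by $u$ up to a rotation and a translation.
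\end{proposition}

\begin{proof}
The image triangles of such a map are nondegenerate and positively oriented, and by local injectivity they wind once around each interior vertex. Conversely, under the stated conditions the new triangles glue to a simply connected flat surface, whose developing map is the required map. The position of one image triangle determines those of its neighbours, and hence all of them.
\end{proof}

\begin{lemma}\label{lemenergy}
Let $u$ and $\tilde u$ be admissible and equal at the boundary vertices. Then
\begin{equation}\label{eqenergy}
 c\sum_{\Delta}\sum_{j=1}^3\bigl(\theta_j^\Delta(\tilde u)-\theta_j^\Delta(u)\bigr)^2
 \le\sum_{v\ \mathrm{interior}}\bigl(u(v)-\tilde u(v)\bigr)\bigl(\Theta_v(\tilde u)-\Theta_v(u)\bigr),
\end{equation}
where $c>0$ depends only on a positive lower bound for the angles involved. In particular, if all interior angle sums agree, then $u=\tilde u$.
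\end{lemma}

\begin{proof}
In one triangle put $\theta_j=\theta_j(u)$ and $\delta_j=\theta_j(\tilde u)-\theta_j$, so that $\sum_j\delta_j=0$. By~\eqref{eqsides} and the law of sines,
\begin{equation}\label{eqsine}
 \tfrac12(u-\tilde u)(v_j)=\log\sin(\theta_j+\delta_j)-\log\sin\theta_j+\mu
\end{equation}
with $\mu$ independent of $j$. The mean value theorem for $s\mapsto\sum_j\delta_j\log\sin(\theta_j+s\delta_j)$ yields
\[
 \tfrac12\sum_j(u-\tilde u)(v_j)\,\delta_j=\sum_jc_j\delta_j^2
 =(c_1+c_3)\delta_1^2+2c_3\delta_1\delta_2+(c_2+c_3)\delta_2^2,
\]
where $c_j=\cot(\theta_j+s\delta_j)$ for some $s\in(0,1)$. These are the cotangents of the angles of a triangle. So $c_1+c_3>0$, and the determinant of the last form is $c_1c_2+c_2c_3+c_3c_1=1$. The form is therefore positive definite, uniformly so when the angles are bounded below. Summing over all triangles gives~\eqref{eqenergy}.

If the angle sums agree, all $\delta_j$ vanish. By~\eqref{eqsine}, $u-\tilde u$ is then constant on each triangle, hence constant, hence zero.
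\end{proof}

\section{A first order Taylor expansion}\label{secTaylor}

For $\lambda\in\C$ with $|\lambda|\le1$ put $g(z)=\log f'(z)+\lambda z$. Neither $\re g$ nor the differences of $g$ within a small triangle depend on the local branch of the logarithm. We consider the triangles~\eqref{eqtri} for all $z$ in a fixed compact neighbourhood of $K$ in $D$ and all small real $t$. Through~\eqref{eqsides}, the angles $\theta_j(\re g)$ are smooth in $(z,t,\lambda)$, also at $t=0$.

\begin{lemma}\label{lemtri}
There are smooth real functions $a_j(z,t)$ with $a_1+a_2+a_3=0$ such that
\begin{equation}\label{eqexp}
 \theta_j(\re g)=\alpha_j+\im\bigl(g(m(e_k))-g(m(e_l))\bigr)+t^2a_j(z,t).
\end{equation}
The $a_j$ and their first two derivatives are bounded uniformly in $z$, $t$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $R_j(z,t)$ be the left side of~\eqref{eqexp} minus the first two terms on the right. Clearly $R_j(z,0)=0$. From~\eqref{eqcot} and $m(e_k)-m(e_l)=t(p_l-p_k)/2$ we get
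\[
 \partial_tR_j(z,0)=\tfrac12\re\Bigl(g'(z)\bigl[(p_k-p_j)\cot\alpha_l+(p_l-p_j)\cot\alpha_k+i(p_l-p_k)\bigr]\Bigr).
\]
The square bracket is zero. Indeed, after an orientation preserving similarity we have $p_j=i$, $p_k=-\cot\alpha_k$ and $p_l=\cot\alpha_l$, and then its terms cancel. By Taylor's formula $R_j=t^2a_j$ with $a_j$ smooth in $(z,t,\lambda)$, and the bounds follow by compactness. Finally $R_1+R_2+R_3=0$, since both triples of angles add up to $\pi$.
\end{proof}

\begin{corollary}\label{corflat}
\begin{enumerate}[(i)]
\item There is $C_0=C_0(K,f,T)$ such that
\[
 |\Theta_v(U+L)-2\pi|\le C_0\eps^4
\]
for all interior vertices $v$ and all affine functions $L:\C\to\R$ with $|\nabla L|\le1$.
\item Fix a continuous branch of $\arg f'$ on the support of $T^\eps_K$. There is a real function $\psi(e)=\arg f'(m(e))+\Or(\eps^2)$ on the edges such that in every triangle
\begin{equation}\label{eqpsi}
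 \theta_j(U)=\alpha_j+\psi(e_k)-\psi(e_l)+\Or(\eps^3).
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Up to a constant, which does not affect angles, $U+L=\re g$ for some $|\lambda|\le1$. The six triangles at $v$ are given by $z=v-tp_j$ with $j=1,2,3$ and $t=\pm\eps$. When we add~\eqref{eqexp} over their corners at $v$, the terms with $\im g$ telescope. This leaves
\[
 \Theta_v(U+L)-2\pi=\eps^2\bigl(b(\eps)+b(-\eps)\bigr),\qquad b(t)=\sum_{j=1}^3a_j(v-tp_j,t).
\]
Since $b(0)=0$, we have $b(\eps)+b(-\eps)=\Or(\eps^2)$.

(ii) Take $\lambda=0$ and $\sigma_j(z)=\frac13\bigl(a_l(z,0)-a_k(z,0)\bigr)$. Then $\sigma_k-\sigma_l=a_j(\cdot,0)$, because the $a_j$ have sum zero. For an edge $e$ of index $j$ put
\[
 \psi(e)=\arg f'(m(e))+\eps^2\sigma_j(m(e)).
\]
As $a_j(z,\pm\eps)=\sigma_k(m(e_k))-\sigma_l(m(e_l))+\Or(\eps)$, equation~\eqref{eqexp} becomes~\eqref{eqpsi}.
\end{proof}

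\section{Existence and error estimates}\label{secProof}

Choose $r$ with $K\subset\{|z|<r\}$. Let $d$ be the shortest edge length of $T$ and let $\kappa=\frac12\min_j\cot\alpha_j$, which is positive because $T$ is acute. Fix $M>C_0/(6\kappa d^2)$ and put
\[
 q(z)=M\eps^2(r^2-|z|^2).
\]
For small $\eps$ we have $q>0$ and $|\nabla q|\le1$ on $K$. We look for $u^\eps$ in the compact box
\[
 W=\{u:\ |u-U|\le q\text{ at all vertices},\ u=U\text{ at boundary vertices}\}.
\]

Consider the convex hull of $W$ and the functions $U+L$ of Corollary~\ref{corflat}(i). Its elements vary by $\Or(\eps)$ along each edge, so they are admissible and have angles $\alpha_j+\Or(\eps)$. By~\eqref{eqcot}, on this convex set
\begin{equation}\label{eqmono}
 \frac{\partial\Theta_v}{\partial u(w)}\ge\kappa
 \qquad\text{for every neighbour $w$ of an interior vertex $v$.}
\end{equation}

\begin{theorem}\label{thmexist}
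Some $u^\eps\in W$ satisfies $\Theta_v(u^\eps)=2\pi$ at all interior vertices.
\end{theorem}

The proof uses the sign of $\Theta_v-2\pi$ on the faces of $W$.

\begin{lemma}\label{lemtouch}
Let $u\in W$ and let $v$ be an interior vertex. If $u(v)=U(v)+q(v)$, then $\Theta_v(u)<2\pi$. If $u(v)=U(v)-q(v)$, then $\Theta_v(u)>2\pi$.
\end{lemma}

\begin{proof}
Let $L$ be the affine function tangent to $q$ at $v$, so that $q(w)=L(w)-M\eps^2|w-v|^2$. In the first case $u=U+L$ at $v$, while $u\le U+L-Md^2\eps^4$ at all six neighbours. By~\eqref{eqmono} and Corollary~\ref{corflat}(i),
\[
 \Theta_v(u)\le\Theta_v(U+L)-6\kappa Md^2\eps^4\le2\pi+(C_0-6\kappa Md^2)\eps^4<2\pi .
\]
In the second case compare with $U-L$, reversing the inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmexist}]
Let $P$ be the compact set of all $u\in W$ with $\Theta_v(u)\ge2\pi$ at every interior vertex. By Lemma~\ref{lemtouch} it contains the smallest element of $W$. Let $u^\eps$ maximize $\sum_vu(v)$ on $P$. Suppose that $\Theta_v(u^\eps)>2\pi$ at some interior vertex $v$. Then $u^\eps(v)<U(v)+q(v)$, again by Lemma~\ref{lemtouch}. A slight increase of $u^\eps(v)$ preserves both strict inequalities, and by~\eqref{eqmono} it lowers no other interior angle sum. The result still lies in $P$, which contradicts maximality.
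\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Theorem~\ref{thmexist} and Proposition~\ref{propflat} give a discrete conformal PL-map with the prescribed boundary values. Its scale factors are unique by Lemma~\ref{lemenergy}, and the normalization selects exactly one rotation and translation.

\smallskip\noindent
\emph{Part (i).} This holds because $u^\eps\in W$.

\smallskip\noindent
\emph{The total angle error.} For each triangle put $\eta_\Delta=\eps^3+\max_j|\theta_j^\Delta(u^\eps)-\theta_j^\Delta(U)|$. Apply~\eqref{eqenergy} to $U$ and $u^\eps$. By part~(i) and Corollary~\ref{corflat}(i), the right side has $\Or(\eps^{-2})$ terms of size $\Or(\eps^2\cdot\eps^4)$. Hence $\sum_\Delta\eta_\Delta^2=\Or(\eps^4)$, and the Cauchy--Schwarz inequality gives
\[
 \sum_\Delta\eta_\Delta=\Or(\eps).
\]
Every edge is joined to $e_0$ by a chain of distinct triangles, so we obtain:
\begin{itemize}
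\item[$(*)$] If a function $\phi$ on the edges satisfies $\phi(e)-\phi(e')=\Or(\eta_\Delta)$ whenever $e,e'$ are sides of a triangle $\Delta$, then $\phi(e)=\phi(e_0)+\Or(\eps)$ on all edges.
\end{itemize}
We apply $(*)$ first to the local rotation and then to the local translation by which $f^\eps$ differs from $f$.

\smallskip\noindent
\emph{Part (iii).} By~\eqref{eqdef}, each edge $e=[v,w]$ determines a number $\rho(e)$ of modulus one such that
\begin{equation}\label{eqrho}
 \frac{f^\eps(w)-f^\eps(v)}{w-v}
 =\rho(e)\,\mathrm e^{(u^\eps(v)+u^\eps(w))/2+i\psi(e)}
 =\rho(e)f'(m(e))+\Or(\eps^2).
\end{equation}
The second equality uses part~(i) and Corollary~\ref{corflat}(ii). Thus $f^\eps$ turns the edge $e$ through the angle $\arg\rho(e)+\psi(e)$. Modulo $2\pi$, the turns of $e_k$ and $e_l$ differ by the change $\theta_j(u^\eps)-\alpha_j$ of the angle between them. With~\eqref{eqpsi} this gives
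\[
 \rho(e_k)/\rho(e_l)=\exp\bigl(i\,[\theta_j(u^\eps)-\theta_j(U)+\Or(\eps^3)]\bigr)=1+\Or(\eta_\Delta).
\]
The normalization implies $\rho(e_0)=1+\Or(\eps^2)$. By $(*)$, therefore, $\rho=1+\Or(\eps)$ on all edges. For $x$ inside a triangle and any side $[v,w]$ of that triangle, \eqref{eqrho} now reads
\[
 \partial_zf^\eps(x)+\frac{\overline{w-v}}{w-v}\,\partial_{\bar z}f^\eps(x)=f'(x)+\Or(\eps).
\]
On the three sides the fraction takes three distinct values, which depend only on $T$. Subtracting two of these equations gives $\partial_{\bar z}f^\eps(x)=\Or(\eps)$, and then $\partial_zf^\eps(x)=f'(x)+\Or(\eps)$.

\smallskip\noindent
\emph{Part (ii).} On an edge $e=[v,w]$ we have $f(w)-f(v)=(w-v)f'(m(e))+\Or(\eps^3)$. So by~\eqref{eqrho} there is a number $\tau(e)$ such that
\begin{equation}\label{eqtau}
 f^\eps=\rho(e)f+\tau(e)+\Or(\eps^3)\qquad\text{at both ends of }e.
\end{equation}
Evaluate this at the common vertex of two sides $e,e'$ of a triangle $\Delta$. Since $f$ is bounded on $K$,
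\[
 \tau(e)-\tau(e')=\Or\bigl(|\rho(e)-\rho(e')|+\eps^3\bigr)=\Or(\eta_\Delta).
\]
Also $\tau(e_0)=\Or(\eps^2)$, because $f^\eps(0)=f(0)$. By $(*)$, $\tau=\Or(\eps)$ on all edges, and~\eqref{eqtau} gives $f^\eps=f+\Or(\eps)$ at all vertices. By part~(iii) the derivative of $f^\eps-f$ is $\Or(\eps)$ in each triangle, so the estimate extends to the whole support.
\end{proof}

\begin{remark}\label{remstrip}
In~\cite{Bu16}, parts (ii) and (iii) are derived by adding errors of size $\Or(\eps^2)$ along shortest paths. This gives $\Or(\eps)$ provided that the paths have $\Or(\eps^{-1})$ edges. Under that extra assumption our proof shortens further: one may take $\psi(e)=\arg f'(m(e))$ and $\eta_\Delta=\eps^2$, use~\eqref{eqexp} in place of~\eqref{eqpsi}, and obtain $(*)$ at once. As stated, however, Theorem~\ref{thmmain} also allows thin winding strips, in which shortest paths have of the order of $\eps^{-2}$ edges. Corollary~\ref{corflat}(ii) and the bound on the total angle error are needed only to cover subcomplexes with such long paths.
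\end{remark}

\end{document}
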